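# Traces of the Apollonian group and lengths of closed geodesics

Claude

*Autonomous unpublished manuscript*

**Summary:** We prove that the traces of the Apollonian group have positive density in the Gaussian integers. Hence the number of distinct lengths at most $L$ of closed geodesics on the Apollonian 3-manifold has exact order $e^L$. The same holds for every subgroup of a Bianchi group containing two Fuchsian lattices with tangent limit circles.

## Introduction

Consider the Apollonian packing bounded by the lines $\operatorname{Im}z=0$ and $\operatorname{Im}z=1$. The Apollonian group is generated by the reflections in the four dual circles
$$\operatorname{Re}z=0,\qquad \operatorname{Re}z=1,\qquad |z-\tfrac12|=\tfrac12,\qquad |z-\tfrac12-i|=\tfrac12 .$$
Its orientation preserving part lifts to
$$\Gamma_{\rm Ap}=\big\langle \Gamma(2),\ u\Gamma(2)u^{-1}\big\rangle\subset SL_2(\mathbb Z[i]),\qquad u=\begin{pmatrix}1&i\\0&1\end{pmatrix},$$
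where $\Gamma(k)$ denotes the principal congruence subgroup of level $k$ in $SL_2(\mathbb Z)$. The manifold $\Gamma_{\rm Ap}\backslash\mathbb H^3$ has infinite volume and critical exponent $\delta=1.30568\ldots$. By [R], it has $\asymp e^{\delta L}/L$ primitive closed geodesics of length at most $L$. We ask how many different lengths occur, which amounts to asking how many Gaussian integers are traces.

For the Bianchi groups and some of their congruence subgroups, this was answered by Marklof [M] (see also [L]). For thin groups the problem was raised by Kontorovich and Zhang [K-Z]. Their length-saturation conjecture predicts that $\Gamma_{\rm Ap}$ attains almost every locally admissible trace, and they prove the conjecture for Zariski dense subgroups of $SL_2(\mathbb Z)$ with a parabolic element.

In their setting positive density is immediate, because one parabolic produces an arithmetic progression of traces. In dimension three a cusp of rank two similarly produces a coset of a lattice. But the cusps of $\Gamma_{\rm Ap}$ have rank one, and these give only traces lying on lines. For curvatures, positive density and density one are known ([B-F], [B-K]). For traces, as far as we know, even positive density was open.

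Let $K$ be an imaginary quadratic field. We say that $\Gamma\subset SL_2(\mathcal O_K)$ *has a tangency* if it contains two subgroups, each conjugate in $SL_2(\mathbb C)$ to a lattice of $SL_2(\mathbb R)$, whose limit circles are distinct and tangent. Our main result is the following.

**Theorem 1.** *If $\Gamma\subset SL_2(\mathcal O_K)$ has a tangency, there is $c>0$ such that for all large $T$*
$$\#\{t\in\operatorname{tr}\Gamma:\ |t|\le T\}>cT^2 .$$
*In particular, the traces of $\Gamma_{\rm Ap}$ have positive lower density in $\mathbb Z[i]$.*

No congruence hypothesis is made, so the theorem applies to all finite covers of the Apollonian manifold. By Ahlfors' finiteness theorem, it also applies to every finitely generated $\Gamma\subset SL_2(\mathcal O_K)$ whose domain of discontinuity has two tangent round discs among its components. The order of growth of the length set follows (Theorem 2 in §7). We do not obtain the density one statement conjectured in [K-Z].

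Let us describe the method. As in Sarnak's letter [S], we exploit the arithmeticity of circle stabilizers. We multiply a large element of one stabilizer by a small element of the other, with lower left entry $q$. For $\Gamma_{\rm Ap}$, the trace $x+iy$ of the product satisfies
$$q^2x^2+(q^2-1)y^2+4q^2(q^2-1)=N(\xi),\qquad \xi\in\mathbb Z\big[\sqrt{1-q^2}\big].$$
We add the contributions of many $q$, of size a power of $\log T$, and estimate the second moment. For curvatures, this device is used in [B-F] and [B].

For curvatures, the correlation of two forms is a count on one quaternary quadric, to which the circle method applies. Here it is a count on an intersection of two quadrics in six variables, for which we have only a sieve bound, and that bound does not see ideal classes. We therefore retain only those $\xi$ with exactly $j$ small prime factors, where $2^j$ is about the class number. For these $\xi$, ignoring the classes costs a bounded factor. This balance, and the resulting window around $q=(\log T)^{\log2}$, are those found by Green and Soundararajan [G-S] for the forms $x^2+dy^2$. We compare ideals of equal norm by conjugating a divisor, as in Blomer and Granville [B-G].

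Implied constants may depend on $\Gamma$, and $p$ always denotes a prime.

## (0). Normalization and a norm identity

Let $\Gamma_1,\Gamma_2$ be the two Fuchsian lattices and $C_1,C_2$ their circles. The Hermitian forms invariant under $\Gamma_i$ form a real line, which is defined by rational linear equations. So $C_i$ is the zero set of a Hermitian form $F_i$ over $K$.

By tangency, $\det(F_1-\mu F_2)$ has a double root $\mu$, necessarily rational. The point of contact is the kernel of $F_1-\mu F_2$, so it lies in $\mathbb P^1(K)$. Sending it to $\infty$ and applying an affine map over $K$, we may assume that
$$C_1=\mathbb R\cup\{\infty\},\qquad C_2=C_1+\omega,\qquad \omega\in K,\quad \omega^2=-r,\quad r\in\mathbb Q_{>0}.$$

Conjugation by $GL_2(K)$ preserves traces and the commensurability class of $SL_2(\mathcal O_K)$. Hence there is a subgroup $H$ of finite index in $SL_2(\mathbb Z)$ such that
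$$H\subset\Gamma,\qquad uHu^{-1}\subset\Gamma,\qquad u=\begin{pmatrix}1&\omega\\0&1\end{pmatrix}.$$
In the Apollonian case $r=1$ and $H=\Gamma(2)$.

For $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ and $g'=\begin{pmatrix}a'&b'\\q&d'\end{pmatrix}$ in $H$, we have $\operatorname{tr}(gug'u^{-1})=x+\omega y$, where
$$x=aa'+bq+cb'+dd'+rcq,\qquad y=q(a-d)+c(d'-a').\tag{0.1}$$
Put
$$n=rq^2-1,\qquad s=q(a+d)+c(a'+d'),\qquad \xi=(qx-2nc)+s\sqrt{-n}.\tag{0.2}$$
Using $\det g'=1$, we find
$$s^2-y^2=4(qa+cd')(qd+ca')=4(q^2\det g-nc^2+qcx).$$
Therefore $N(\xi)=q^2x^2+ny^2+4nq^2\det g$. Since $\det g=1$,
$$N(\xi)=Q_q(x,y):=q^2x^2+ny^2+4nq^2 .\tag{0.3}$$

We now fix the behaviour at the bad primes. Let $M$ be divisible by all primes below $100$ and by the numerator and denominator of $r$. We also require that the closure of $H$ in $SL_2(\widehat{\mathbb Z})$ contain $\prod_{p\nmid M}SL_2(\mathbb Z_p)$.

Choose $g_0\in H$ whose lower left entry $c_0$ is such that $rc_0$ is an integer $\ge2$. For $g=g'=g_0$, the value $Q_0$ of (0.3) is positive. Let
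$$\mathcal H=g_0\big(H\cap\Gamma(M_1)\big),$$
where $M_1$ is a high power of $M$. For $g,g'\in\mathcal H$ the numbers $rq,n,x,y,s$ are integers. By continuity we may also assume that, for each $p\mid M$:

**(0.4)** The $p$-adic valuations of $q$ and $N(\xi)$ are constant on $\mathcal H\times\mathcal H$, and both coordinates of $\xi$ are constant modulo $2pQ_0\mathbb Z_p$.

We shall use three known results.

*Lattice points.* There are $c_1>0$ and $0<\theta\le1$ such that, uniformly for $(k,M)=1$ and $g_1\in SL_2(\mathbb Z/k\mathbb Z)$,
$$\#\{g\in\mathcal H:\ \|g\|\le U,\ g\equiv g_1\ (\mathrm{mod}\ k)\}=\frac{c_1U^2}{|SL_2(\mathbb Z/k\mathbb Z)|}+O(U^{2-\theta}).\tag{0.5}$$
Here $\|\cdot\|$ is the Euclidean norm. By [G-N], this follows from the uniform spectral gap for the groups $H\cap\Gamma(M_1k)$. The gap is Selberg's theorem when $H$ is a congruence group, and it follows from [B-V] and [BGS] in general.

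*The fundamental lemma* ([F-I], Ch. 6). Suppose a finite sequence is sifted by a set of primes $100<p\le z$. Suppose that for each squarefree product $k$ of these primes, the number of terms removed by all $p\mid k$ is $\rho(k)Z+R_k$, where $\rho$ is multiplicative and $0\le\rho(p)\le3/p$. Then, for an absolute constant $A$, the number of surviving terms is
$$\vartheta Z\prod_p\big(1-\rho(p)\big)+O\Big(\sum_{k\le z^A}|R_k|\Big),\qquad \tfrac12\le\vartheta\le2.\tag{0.6}$$

*Primes in a class* ([Z], Corollary 1.2). If $f$ is a primitive positive definite binary form of discriminant $-D$, not necessarily fundamental, then
$$\#\{p\le Y:\ p\text{ is represented by }f\}\ll\frac{Y}{h(-D)\log Y}\qquad(Y\ge D^3).\tag{0.7}$$

## (1). Selecting a family of quadratic orders

Call $g'\in\mathcal H$ *regular* if $q\neq0$ and every common prime factor of $q$ and $d'-a'$ divides $M$. We first count the regular matrices of norm at most $X$.

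A given bottom row belongs to $O(X/\max(|q|,|d'|))$ matrices of norm at most $X$. If $p$ divides both $q$ and $d'-a'$, then $d'\equiv\pm1\pmod p$. Summing over such rows with $q\ne0$ gives $O(X^2/p^2)$ matrices. For a fixed $p\nmid M$, these conditions have density $2/(p^2-1)$ in $SL_2(\mathbb F_p)$. We use (0.5) for the primes below a large constant and the preceding bound for the others. It follows that there are $\gg X^2$ regular matrices.

By the same estimate for rows, $O(\varepsilon^{1/2}X^2+X)$ matrices have $|q|<\varepsilon X$. Fix $\varepsilon$ so small that these can be discarded. Each remaining $q$ belongs to $O(X)$ matrices. Hence there are $\gg X$ integers $q$, all of one sign and with $\varepsilon X\le|q|\le X$, such that
$$\mathcal G_q=\{g'\text{ regular}:\ \|g'\|\le X,\ \text{lower left entry }q\}\quad\text{satisfies}\quad|\mathcal G_q|\asymp X.\tag{1.1}$$

For $p\nmid M$, the condition $p\mid qn$ confines $q$ to at most three classes modulo $p$. So $\sum_{p\mid qn}1/p$ is bounded on average over $q$. After discarding at most half of our integers, we have
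$$\sum_{p\mid qn}\frac1p\ll1.\tag{1.2}$$

Let $\chi=\left(\frac{-4n}{\cdot}\right)$. By the Landau–Page theorem and the standard bounds at $1$ ([M-V], §§11.1–11.2), all primitive quadratic characters $\chi_0$ of conductor at most $X^3$, with at most one exception, satisfy $L(1,\chi_0)\gg1/\log X$. The exceptional field equals $\mathbb Q(\sqrt{-n})$ for only $O(\log X)$ values of $q$, since these solve a Pell equation $rq^2-ef^2=1$ with $e$ fixed. Discard them. By (1.2), the remaining $q$ satisfy
$$\frac1{\log X}\ll L(1,\chi)\ll\log X.\tag{1.3}$$
Denote their set by $\mathcal Q(X)$. Thus $|\mathcal Q(X)|\asymp X$.

Now let $T$ be large and set
$$\ell=\log\log T,\qquad z=T^\eta,\qquad \eta=\frac{\theta}{200+8A}.$$
Let $X$ run through the powers of $2/\varepsilon$ satisfying
$$\ell-2\sqrt\ell\le\log_2X\le\ell-\sqrt\ell,\tag{1.4}$$
where $\log_2$ is the logarithm to base $2$. There are $\asymp\sqrt\ell$ such $X$. Let $\mathcal Q$ be the union of the sets $\mathcal Q(X)$. Its elements have distinct absolute values, and
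$$\sum_{q\in\mathcal Q}\frac1{|q|}\asymp\sqrt\ell.\tag{1.5}$$

To $q\in\mathcal Q(X)$ we attach the order $\mathcal O=\mathbb Z[\sqrt{-n}]$, its class number $h=h(-4n)$, and
$$\mathcal P_q=\{p\le z:\ p\nmid Mqn,\ \chi(p)=1\},\qquad j=\lfloor\log_2h\rfloor,\qquad \lambda=2\sum_{p\in\mathcal P_q}w(p),$$
where
$$w(p)=\frac{(p-1)^2}{p(p^2-p+1)}.$$
Note that $w(p)\le1/p$ and $w(p)=1/p+O(p^{-2})$.

Since $4n\le(\log T)^2$, the Siegel–Walfisz theorem gives $\sum_{p\le z}\chi(p)/p=\log L(1,\chi)+O(1)$. Together with (1.2) and the class number formula, this yields
$$e^\lambda\asymp L(1,\chi)\log z,\qquad 2^j\asymp h\asymp|q|L(1,\chi).\tag{1.6}$$
By (1.3), we have $\lambda=\ell+O(\log\ell)$ and $j=\log_2X+O(\log\ell)$. Hence (1.4) and Stirling's formula give
$$0\le\lambda-j\le3\sqrt\ell,\qquad e^{-\lambda}\frac{\lambda^j}{j!}\asymp\frac1{\sqrt\ell}.\tag{1.7}$$

## (2). Prescribing the small prime factors

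In §§2–4 we fix $q\in\mathcal Q(X)$ and write $Q=Q_q(x,y)$ and $\mathcal O_p=\mathcal O\otimes\mathbb Z_p$.

Fix $g'\in\mathcal G_q$ and $p\nmid M$. Let $\rho(p)$ be the probability that $p\mid Q$ when $g$ is uniformly distributed in $SL_2(\mathbb Z_p)$. There are three cases.

**Case I.** $p\mid q$. Then $Q\equiv-c^2(d'-a')^2\pmod p$. By regularity, $\rho(p)=1/(p+1)$.

**Case II.** $p\mid n$. Then $p\nmid q$ and $Q\equiv q^2x^2\pmod p$. Since $x$ is a nonzero linear form in $g$ modulo $p$, we have $\rho(p)\le2/p$.

**Case III.** $p\nmid qn$. By (0.1) and (0.2), the linear map $g\mapsto(x,y,\xi)$ is invertible over $\mathbb Z_p$. It carries $SL_2$ onto the quadric (0.3). The conic $Q=0$ is smooth modulo $p$ and has $p-\chi(p)$ affine points.

If $\chi(p)=-1$, then $p\mid Q$ forces $p\mid\xi$. Thus $\rho(p)=(p+1)/(p^3-p)$.

If $\chi(p)=1$, write $p\mathcal O=\mathfrak p\bar{\mathfrak p}$. The quadric becomes $\xi_1\xi_2=Q$, and so
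$$1-\rho(p)=\frac{(p^2-p+1)(p-1)}{p^3-p}=1-\frac2p+O(p^{-2}).$$
There are $(p-1)^2$ points modulo $p$ with $\xi_1=0$ and $\xi_2\neq0$. A proportion $1-1/p$ of their lifts satisfy $p^2\nmid Q$. Hence
$$\operatorname{Prob}\big[\xi\mathcal O_p=\mathfrak p\mathcal O_p\big]=w(p)\big(1-\rho(p)\big).\tag{2.1}$$

The three cases and (1.2) give
$$\prod_{p\le z,\ p\nmid M}\big(1-\rho(p)\big)\asymp e^{-\lambda}.\tag{2.2}$$

Let $\mathcal A$ be the set of ideals $\mathfrak a$ of norm at most $z^{12}$ that are products of $j$ prime ideals lying over distinct primes of $\mathcal P_q$. These ideals are invertible. Put $w(\mathfrak a)=\prod_{p\mid N\mathfrak a}w(p)$. We claim that
$$\frac12\,\frac{\lambda^j}{j!}\le\sum_{\mathfrak a\in\mathcal A}w(\mathfrak a)\le\frac{\lambda^j}{j!}.\tag{2.3}$$

The upper bound is clear. For the lower bound, choose $j$ prime ideals independently, each prime ideal over $p\in\mathcal P_q$ having probability $w(p)/\lambda$. Since $j\le\lambda$, two of them lie over the same prime with probability at most $2\sum_{p>100}p^{-2}<\frac14$. The logarithm of the norm of their product has mean at most $2\sum_{p\le z}(\log p)/p\le3\log z$. So the norm exceeds $z^{12}$ with probability at most $\frac14$. This proves (2.3).

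For $\mathfrak a\in\mathcal A$, define
$$\Omega(\mathfrak a)=\Big\{(g,g')\in\mathcal H\times\mathcal G_q:\ \|g\|\le\frac TX,\quad \xi\mathcal O_p=\mathfrak a\mathcal O_p\ \text{ for all }p\le z,\ p\nmid M\Big\}.$$
Let $\Omega$ be the disjoint union of these sets.

For fixed $g'$, the conditions at the primes dividing $N\mathfrak a$ are congruences on $g$ modulo $(N\mathfrak a)^2$. At the other primes they say that $p\nmid Q$. Apply (0.6), using (0.5) with $U=T/X$. By (2.1) and (2.2), the main term is
$$\asymp U^2w(\mathfrak a)e^{-\lambda}\gg U^2z^{-13}.$$
The error term is
$$\ll\sum_{k\le z^A}(z^{24}k)^3U^{2-\theta}\le z^{72+4A}U^{2-\theta},$$
which is negligible by the choice of $\eta$. Summing over $g'$, and then using (2.3) and (1.7), we obtain
$$|\Omega(\mathfrak a)|\asymp\frac{T^2}{|q|}e^{-\lambda}w(\mathfrak a),\qquad |\Omega|\asymp\frac{T^2}{|q|\sqrt\ell}.\tag{2.4}$$

## (3). Counting principal divisors

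Let $\nu(\mathfrak a)\ge1$ be the number of principal ideals dividing $\mathfrak a$. We show that
$$\sum_{\mathfrak a\in\mathcal A}w(\mathfrak a)\nu(\mathfrak a)\ll\frac{\lambda^j}{j!}.\tag{3.1}$$
A principal ideal $\mathfrak b$ with $k$ prime factors contributes to this sum at most
$$w(\mathfrak b)\frac{\lambda^{j-k}}{(j-k)!}.\tag{3.2}$$
Set $Y=\exp(\ell^2)$. We distinguish two cases.

**Case I.** All prime factors of $N\mathfrak b$ are at most $Y$.

Since $j\le\lambda$, the quantity (3.2) is at most $\lambda^j/(j!\,N\mathfrak b)$. If $\mathfrak b\ne\mathcal O$, its norm is squarefree and greater than $1$, so it has a generator $e+f\sqrt{-n}$ with $1\le f\le Y^j$. Thus
$$\sum_{\mathfrak b}\frac1{N\mathfrak b}\le1+\sum_{1\le f\le Y^j}\ \sum_{e\in\mathbb Z}\frac1{e^2+nf^2}\ll1+\frac{j\log Y}{\sqrt n}\ll1+\frac{\ell^3}{X}\ll1 .$$

**Case II.** Some prime factor of $N\mathfrak b$ exceeds $Y$.

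Write $\lambda=\lambda_1+\lambda_2$, where $\lambda_1$ is the contribution of the primes $p\le Y$. Then $\lambda_1\ll\log\ell$ and $\lambda_2\asymp\ell$. As $Y\ge(4n)^3$, partial summation in (0.7) shows that for every ideal class $\mathcal C$ of $\mathcal O$,
$$\sum_{\substack{\mathfrak p\in\mathcal C\\ N\mathfrak p\in\mathcal P_q,\ N\mathfrak p>Y}}w(\mathfrak p)\ll\frac{\ell}{h}\ll\frac{\lambda_2}h.\tag{3.3}$$

Suppose $\mathfrak b$ has $k_1$ prime factors of norm at most $Y$ and $k_2\ge1$ others. We sum over ordered lists of factors of each kind and divide by $k_1!\,k_2!$. Since $\mathfrak b$ is principal, the class of the last large factor is determined by all the other factors. By (3.2) and (3.3), the total contribution of this case is
$$\ll\frac1h\sum_{k_1+k_2+k_3=j}\frac{\lambda_1^{k_1}}{k_1!}\frac{\lambda_2^{k_2}}{k_2!}\frac{\lambda^{k_3}}{k_3!}=\frac{2^j}h\,\frac{\lambda^j}{j!}\le\frac{\lambda^j}{j!}.$$
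This proves (3.1).

## (4). The traces obtained from one order

Let $\mathcal T_q\subset\mathbb Z^2$ be the image of $\Omega$ under the map $(g,g')\mapsto(x,y)$. We prove that
$$|\mathcal T_q|\gg\frac{T^2}{|q|\sqrt\ell}.\tag{4.1}$$

First, the triple $(x,y,\xi)$ determines a pair in $\Omega$ up to $O(1)$ possibilities. Indeed, it determines $c$ and $s$, and hence $qa+cd'=(s+y)/2$. By Case I of §2, every common prime factor of $c$ and $q$ divides $M$. So $\gcd(c,q)$ is bounded, by (0.4). There are therefore $O(1)$ choices for $d'$ modulo $q$, and each determines $a'$ modulo $q$. Since $|a'|,|d'|\ll|q|$, there are $O(1)$ choices for $g'$. Then $g$ is determined by (0.1) and (0.2).

Call two pairs in $\Omega$ *equivalent* if they have the same $(x,y)$ and their elements $\xi,\xi'$ generate the same ideal of $\mathcal O_p$ for every $p>z$. The integer $Q\le T^3$ has at most $3/\eta$ prime factors above $z$, counted with multiplicity, and none of them divides $2n$. Hence each point of $\mathcal T_q$ comes from at most $2^{3/\eta}$ equivalence classes.

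Take equivalent pairs in $\Omega(\mathfrak a)$ and $\Omega(\mathfrak a')$. Then $N\mathfrak a=N\mathfrak a'$. Let $\mathfrak b$ be the product of those prime factors of $\mathfrak a$ which do not divide $\mathfrak a'$. For $p\mid M$, condition (0.4) gives
$$\frac\xi{\xi'}=1+\frac{(\xi-\xi')\overline{\xi'}}{Q}\in1+2p\mathcal O_p.\tag{4.2}$$
Comparing all localizations, we get
$$\frac{\xi}{\xi'}\,\mathcal O=\mathfrak b\,\bar{\mathfrak b}^{-1}.\tag{4.3}$$

By itself, (4.3) shows only that $\mathfrak b^2$ is principal. We claim that $\mathfrak b$ is principal. Put $\beta=1+\xi/\xi'$, which is nonzero by (4.2). Since $\xi/\xi'$ has norm $1$, we have $\beta/\bar\beta=\xi/\xi'$. We examine the fractional ideal $\beta\mathfrak b^{-1}$ at each prime.

* If $p\mid M$, then $\beta\in2\mathcal O_p^\times$ by (4.2).
* If $p\mid n$ and $p\nmid M$, then $\mathcal O_p$ is local with maximal ideal $(p,\sqrt{-n})$, and $\xi'$ is a unit. By (0.2), both $\xi$ and $\xi'$ are congruent to $qx$ modulo $\sqrt{-n}$. So $\beta\equiv2$ modulo $\sqrt{-n}$, and $\beta$ is a unit.
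* If $p\nmid Mn$, then $\mathcal O_p$ is maximal and unramified. By (4.3), $\beta\mathfrak b^{-1}\mathcal O_p$ is invariant under conjugation. It is therefore generated by a power of $p$.

In the first two cases $\mathfrak b\mathcal O_p=\mathcal O_p$. Thus $\beta\mathfrak b^{-1}$ is generated by a rational number, which proves the claim.

By (4.3), $\xi$ and $\mathfrak b$ determine $\xi'$ up to sign. Hence the equivalence class of a pair in $\Omega(\mathfrak a)$ has $O(\nu(\mathfrak a))$ elements. By the Cauchy–Schwarz inequality, (2.3), (2.4) and (3.1),
$$|\mathcal T_q|\gg\sum_{\mathfrak a\in\mathcal A}\frac{|\Omega(\mathfrak a)|}{\nu(\mathfrak a)}\ge\frac{|\Omega|^2}{\sum_{\mathfrak a}|\Omega(\mathfrak a)|\,\nu(\mathfrak a)}\gg|\Omega|.$$
This is (4.1).

## (5). The overlap between two orders

Let $q\ne q'$ be elements of $\mathcal Q$, so that $q^2\ne q'^2$. In this section, primed symbols refer to $q'$. We show that, for some constant $C$,
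$$|\mathcal T_q\cap\mathcal T_{q'}|\ll\frac{T^2}{|qq'|\,\ell}\,D(q^2-q'^2),\qquad D(m)=\prod_{p\mid m}\Big(1+\frac1p\Big)^C.\tag{5.1}$$

All primes in this section satisfy $p\le z$ and $p\nmid M$. By (0.1), a point of $\mathcal T_q$ lies in a fixed box $|x|,|y|\ll T$. Exactly $j$ of our primes divide $Q_q(x,y)$. They belong to $\mathcal P_q$, and their product $m$ is at most $z^{12}$. We use nothing else about $\mathcal T_q$.

For $(x,y)$ uniformly distributed in $\mathbb F_p^2$, let $\alpha_p$ be the probability that only $Q_q$ vanishes, $\alpha_p'$ the probability that only $Q_{q'}$ vanishes, and $\beta_p$ the probability that both vanish. Put $\sigma_p=\alpha_p+\alpha_p'+\beta_p$. Each zero set is either a smooth conic with $p\pm1$ points or a line. Hence
$$\alpha_p+\beta_p=\frac1p+O(p^{-2}),\qquad \alpha'_p+\beta_p=\frac1p+O(p^{-2}),\qquad \sigma_p\le\frac3p.$$

The equations $Q_q=Q_{q'}=0$ are linear in $x^2$ and $y^2$, with determinant $q^2n'-q'^2n=q'^2-q^2$. So $\beta_p\le4/p^2$ unless $p\mid q^2-q'^2$. It follows that
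$$B:=\sum_p\frac{\beta_p}{1-\sigma_p}\ll1+\sum_{p\mid q^2-q'^2}\frac1p,\qquad \prod_p(1-\sigma_p)\ll\frac{e^B}{(\log z)^2}.\tag{5.2}$$
Moreover, for a suitable constant $C_1>0$,
$$\sum_{p\in\mathcal P_q}\frac{\alpha_p}{1-\sigma_p}\le\Lambda:=\frac\lambda2+C_1,$$
and similarly for $q'$.

Fix the products $m,m'$. Impose the corresponding conditions at the primes dividing $mm'$, and sift by the other primes using (0.6). A union of classes modulo $k\le T$ is counted in the box with error $O(kT)$. After summing over $m$ and $m'$, the total error is therefore $O(z^{48+2A}T)=O(T^{3/2})$.

The sum of the main terms is $\ll T^2\prod_p(1-\sigma_p)$ times the coefficient of $\zeta^j\zeta'^{j'}$ in $\exp(\Lambda\zeta+\Lambda'\zeta'+B\zeta\zeta')$. Since $j\le\lambda\le2\Lambda$ and $j'\le\lambda'\le2\Lambda'$, this coefficient is
$$\sum_{k\le\min(j,j')}\frac{B^k}{k!}\frac{\Lambda^{j-k}}{(j-k)!}\frac{\Lambda'^{j'-k}}{(j'-k)!}\le e^{4B}\frac{\Lambda^j}{j!}\frac{\Lambda'^{j'}}{j'!}\ll e^{4B}\frac{(\lambda/2)^j}{j!}\frac{(\lambda'/2)^{j'}}{j'!}.\tag{5.3}$$

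Finally, (1.6) and (1.7) give
$$\frac1{\log z}\,\frac{(\lambda/2)^j}{j!}=2^{-j}\cdot\frac{e^\lambda}{\log z}\cdot e^{-\lambda}\frac{\lambda^j}{j!}\asymp\frac1{|q|\sqrt\ell}.\tag{5.4}$$
The bound (5.1) follows from (5.2), (5.3) and (5.4).

## (6). Density of the trace set

**Proof of Theorem 1.** By (4.1) and (1.5),
$$S:=\sum_{q\in\mathcal Q}|\mathcal T_q|\gg T^2.\tag{6.1}$$

We have $\sum_{0<|m|\le Z}D(m)^2\ll Z$ and
$$D(q^2-q'^2)\le D(q-q')^2+D(q+q')^2.$$
Let $X'\le X$ be two of the scales in (1.4). Summing first over $q$, we get
$$\sum_{q'\in\mathcal Q(X')}\ \sum_{\substack{q\in\mathcal Q(X)\\q\ne q'}}\frac{D(q^2-q'^2)}{|qq'|}\ll1.$$
There are $O(\ell)$ pairs of scales, so (5.1) yields
$$\sum_{q\ne q'}|\mathcal T_q\cap\mathcal T_{q'}|\ll T^2.\tag{6.2}$$

By (6.1), (6.2) and the Cauchy–Schwarz inequality,
$$\Big|\bigcup_{q\in\mathcal Q}\mathcal T_q\Big|\ge\frac{S^2}{S+O(T^2)}\gg T^2.$$
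Distinct points $(x,y)$ of this union give distinct traces $x+\omega y$ of $\Gamma$, all of modulus $O(T)$. Rescaling $T$ by a constant proves the theorem. ∎

**Remark.** The argument shows more: the products $\gamma_1\gamma_2$, with one factor from each of the two Fuchsian lattices, already have a set of traces of positive lower density. It does not give density one, since constant factors are lost at the primes above $z$ in both §4 and §5.

## (7). Lengths of closed geodesics

**Theorem 2.** *Let $\Gamma\subset SL_2(\mathcal O_K)$ have a tangency. For large $L$, the number of distinct lengths at most $L$ of primitive closed geodesics on $\Gamma\backslash\mathbb H^3$ is $\asymp e^L$. On the Apollonian manifold, and on each of its finite covers, the mean multiplicity of these lengths is $\asymp e^{(\delta-1)L}/L$.*

**Proof.** An element with trace $t\notin[-2,2]$ is loxodromic, and its translation length $l$ satisfies
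$$4\cosh\frac l2=|t+2|+|t-2|.\tag{7.1}$$
Hence $l\le L$ implies $|t|\ll e^{L/2}$, which gives the upper bound.

For the lower bound, take $T=\frac12e^{L/2}$. By Theorem 1 there are $\gg T^2$ loxodromic traces with $|t|\le T$. By (7.1), they all have $l\le L$.

The numbers $m_\pm=|t\pm2|^2$ are positive integers. Suppose $m_+m_-$ is a square, so that $m_\pm=ef_\pm^2$ with $e,f_\pm$ positive integers. Since $|\sqrt{m_+}-\sqrt{m_-}|\le4$, either $m_+=m_-$, or else $e\le16$ and $|f_+-f_-|\le4$. In the first case $t$ is purely imaginary. In the second there are $O(T)$ choices for $(m_+,m_-)$, and each determines $t$ up to conjugation. We discard these $O(T)$ traces.

For the other traces, $\sqrt{m_+m_-}$ is irrational. The square of (7.1) equals $m_++m_-+2\sqrt{m_+m_-}$, so it determines both $m_++m_-$ and $m_+m_-$. Therefore at most four of these traces have the same length.

By (7.1) and the discreteness of $\mathcal O_K$, all lengths are bounded below by a positive constant. A length at most $L$ arising from a proper power is thus one of $O(L)$ multiples of a length at most $L/2$. There are $O(Le^{L/2})$ such values. This leaves $\gg e^L$ distinct lengths of primitive geodesics.

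The last assertion follows by dividing the count $\asymp e^{\delta L}/L$ from [R] by $e^L$. ∎

## References

[B] J. Bourgain, *Integral Apollonian circle packings and prime curvatures*, J. Anal. Math. 118 (2012), 221–249.

[B-F] J. Bourgain, E. Fuchs, *A proof of the positive density conjecture for integer Apollonian circle packings*, J. Amer. Math. Soc. 24 (2011), 945–967.

[B-G] V. Blomer, A. Granville, *Estimates for representation numbers of quadratic forms*, Duke Math. J. 135 (2006), 261–302.

[BGS] J. Bourgain, A. Gamburd, P. Sarnak, *Generalization of Selberg's 3/16 theorem and affine sieve*, Acta Math. 207 (2011), 255–290.

[B-K] J. Bourgain, A. Kontorovich, *On the local-global conjecture for integral Apollonian gaskets*, Invent. Math. 196 (2014), 589–650.

[B-V] J. Bourgain, P. Varjú, *Expansion in $SL_d(\mathbb Z/q\mathbb Z)$, $q$ arbitrary*, Invent. Math. 188 (2012), 151–173.

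[F-I] J. Friedlander, H. Iwaniec, *Opera de Cribro*, AMS Colloquium Publications 57 (2010).

[G-N] A. Gorodnik, A. Nevo, *Counting lattice points*, J. Reine Angew. Math. 663 (2012), 127–176.

[G-S] B. Green, K. Soundararajan, *Covering integers by $x^2+dy^2$*, arXiv:2401.04817.

[K-Z] A. Kontorovich, X. Zhang, *On length sets of subarithmetic hyperbolic manifolds*, arXiv:2201.10955.

[L] G. Lakeland, *Equivalent trace sets for arithmetic Fuchsian groups*, arXiv:1312.7771.

[M] J. Marklof, *On multiplicities in length spectra of arithmetic hyperbolic three-orbifolds*, Nonlinearity 9 (1996), 517–536.

[M-V] H. Montgomery, R. Vaughan, *Multiplicative Number Theory I: Classical Theory*, Cambridge University Press (2007).

[R] T. Roblin, *Ergodicité et équidistribution en courbure négative*, Mém. Soc. Math. Fr. 95 (2003).

[S] P. Sarnak, *Letter to J. Lagarias about integral Apollonian packings* (2007).

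[Z] A. Zaman, *Primes represented by positive definite binary quadratic forms*, arXiv:1710.08914.
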